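\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\Dscr}{\mathcal D}
\newcommand{\Xscr}{\mathcal X}
\newcommand{\Gscr}{\mathcal G}
\newcommand{\UU}{\mathfrak U}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\Lotimes}{\otimes^{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\md}{mod}
\newcommand{\Push}{\mathsf{Push}}
\newcommand{\Pop}{\mathsf{Pop}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\Tick}{\mathsf{Tick}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{propositions}[lemmas]{Proposition}
\newtheorem{theorems}[lemmas]{Theorem}
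\newtheorem{corollarys}[lemmas]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\title[Logarithmic generation time]{Logarithmic generation time and representability of functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{saturation, generators, generation time, triangulated categories}

\begin{document}
\begin{abstract}
Bondal and Van den Bergh proved that a Karoubian $\Ext$-finite triangulated category with a strong generator is saturated. We show that it is enough for the objects built from $d$ copies of a generator to be reachable in $o(\log d)$ steps. This growth condition is optimal. Over every field, and for every $\varepsilon>0$, we construct a category which is not saturated although $\varepsilon\log d+O(1)$ steps suffice.
\end{abstract}
\maketitle

\section{Introduction and motivation}
We work over a field $k$, and our categories and functors are $k$-linear. A triangulated category $\Dscr$ is \emph{$\Ext$-finite} if all the spaces $\bigoplus_n\Hom(X,Y[n])$ are finite dimensional. A contravariant cohomological functor $H$ to vector spaces has \emph{finite type} if all the spaces $\bigoplus_n H(X[n])$ are finite dimensional. An $\Ext$-finite category is \emph{saturated} if every such functor is representable \cite{BK}.

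Write $\mathcal A\star\mathcal B$ for the class of objects $X$ which admit a triangle $A\to X\to B\to$ with $A\in\mathcal A$ and $B\in\mathcal B$. For $E\in\Dscr$ let $\langle E\rangle_1$ consist of the summands of finite sums of shifts of $E$, and let $\langle E\rangle_{n+1}$ consist of the summands of objects in $\langle E\rangle_n\star\langle E\rangle_1$. The object $E$ is a \emph{classical generator} if these subcategories exhaust $\Dscr$, and a \emph{strong generator} if one of them equals $\Dscr$. Our starting point is the main theorem of \cite{BV}.

\begin{theorem}[Bondal--Van den Bergh]\label{bv}
A Karoubian $\Ext$-finite triangulated category with a strong generator is saturated.
\end{theorem}

Rouquier \cite{Ro} extended this to noetherian base rings and Letz \cite{Le} to graded ones. Both keep the strong generator. Neeman \cite{Ne} proved representability theorems in which it is replaced by an approximable ambient category. For the DG-setting see \cite{Or,KS}. In the other direction, a classical generator is not enough, as is shown in \cite[\S2.5]{BV} by means of torsion modules over $k[[x]]$.

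The aim of this paper is to find out how fast the number of cones may grow if Theorem \ref{bv} is to remain true.

\begin{definition}
Let $E$ be a classical generator. The \emph{level} $\ell_E(X)$ is the least $n\ge1$ with $X\in\langle E\rangle_n$. The \emph{complexity} $\delta_E(X)$ is the least $d\ge1$ such that $X$ is a summand of an object in $E[n_1]\star\dots\star E[n_d]$ for some integers $n_i$. The \emph{generation function} of $E$ is
\[
g_E(d)=\max\{\ell_E(X)\mid \delta_E(X)\le d\}.
\]
\end{definition}

The complexity is the invariant $\delta_0$ of \cite{DHKK}. It counts copies of $E$, whereas the level counts steps, in each of which any number of copies may be attached. Thus $g_E(d)\le d$, with equality for the simple $k[[x]]$-module, and $E$ is a strong generator exactly when $g_E$ is bounded. For a second classical generator $E'$ one has $g_{E'}(d)\le c\,g_E(cd)$ for some $c$. So the hypothesis of our first result does not depend on $E$.

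\begin{theorem}\label{mainA}
Let $\Dscr$ be Karoubian and $\Ext$-finite, with a classical generator $E$ such that
\[
\liminf_{d\to\infty}\frac{g_E(d)}{\log d}=0.
\]
Then $\Dscr$ and $\Dscr^{\opp}$ are saturated.
\end{theorem}

Most of the paper is spent on showing that nothing better is true.

\begin{theorem}\label{mainB}
For every field $k$ and every $\varepsilon>0$ there is a Karoubian $\Ext$-finite triangulated category $\Dscr$ which is not saturated and has a classical generator $E$ with
\[
g_E(d)\le\varepsilon\log d+O(1).
\]
One may take for $\Dscr$ a thick subcategory of the bounded derived category of coherent sheaves on a smooth projective scheme.
\end{theorem}

Together the two theorems determine all the growth conditions which imply saturatedness.

\begin{corollary}
For $\varphi:\mathbb N\to\mathbb R_{\ge0}$ the following are equivalent.
\begin{enumerate}
\item Every Karoubian $\Ext$-finite triangulated category with a classical generator $E$ such that $g_E(d)\le\varphi(d)$ for $d\gg0$ is saturated.
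\item $\liminf\varphi(d)/\log d=0$.
\end{enumerate}
\end{corollary}

For categories of geometric origin we also obtain a gap in the possible growth rates. By Theorem \ref{mainB} this gap cannot be widened.

\begin{corollary}\label{gap}
Let $E$ be an object in a Karoubian $\Ext$-finite triangulated category with a strong generator, and let $\Dscr$ be its thick envelope. Then either $E$ strongly generates $\Dscr$, or there is $c>0$ such that $g_E(d)\ge c\log d$ for $d\gg0$.
\end{corollary}

We do not know whether this alternative holds without the ambient category. In particular we give no example of an $\Ext$-finite category whose generation function is unbounded and sublogarithmic.

\medskip

Here is an outline of the proofs. Theorem \ref{mainA} comes from counting the copies of $E$ in the resolutions of \cite{BV}. For Theorem \ref{mainB} we construct an endofunctor $F$ of the derived category of a finite dimensional algebra which is not nilpotent, but for which every morphism $FX\to X$ is nilpotent of order $O(\log\dim H^*X)$. The powers of $F$ are sums over the runs of a program with two stacks. Each run of length $N$, wherever it starts, contains a complete call of a subroutine of length comparable to $N$. Such calls contain a test which only complexes of exponentially large dimension can pass.

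Several ingredients are borrowed. The recursion in the program is that of the SMART machine of Cassaigne, Ollinger and Torres-Avil\'es \cite{COT}, which descends from an idea of Hooper \cite{Ho}. We pass from finitely presented to finite dimensional algebras as in \cite{NRS}, and we lift functors by the doubling trick of Thomason and Neeman (see \cite[\S3.2]{BV}, and compare \cite{OA}). The algebra of \S\ref{universal} is in the spirit of Higman's universal group \cite{Hi}. The test combines Feynman's clock \cite{Fe}, an uncertainty inequality of the type in \cite{DS}, and the extreme diagonal argument used in \cite{CMW}.

\section{Generation time and resolutions}
In this section $\Dscr$ is Karoubian and $\Ext$-finite, $E$ is a classical generator and $H\ne0$ is a functor of finite type. Put
\[
\Hom^*(E,X)=\bigoplus_n\Hom(E[n],X),\qquad H^*(E)=\bigoplus_nH(E[n]),
\]
and let $a=\dim\Hom^*(E,E)$ and $h=\dim H^*(E)>0$.

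\subsection{The size of a resolution}
Apart from the bound on the complexity, the following lemma is contained in \cite[\S\S2.3, 2.4]{BV}.

\begin{lemmas}\label{resolution}
There are a directed system $A_1\to A_2\to\cdots$ and compatible maps $\zeta_i:\Hom(-,A_i)\to H$ with the following properties.
\begin{enumerate}
\item $\Hom^*(E,A_i)\to H^*(E)$ is surjective, and its kernel $K_i$ maps to zero in $\Hom^*(E,A_{i+1})$.
\item $\ell_E(A_i)\le i$ and $\delta_E(A_i)\le ha^{i-1}$.
\item $\zeta_i$ is surjective on all objects of $\langle E\rangle_i$.
\end{enumerate}
\end{lemmas}
\begin{proof}
A homogeneous basis of $H^*(E)$ defines a sum $A_1$ of $h$ shifts of $E$, together with $\zeta_1$. We have $\dim K_1=(a-1)h$. A homogeneous basis of $K_i$ defines a map $B_i\to A_i$, where $B_i$ is a sum of $\dim K_i$ shifts of $E$. Let $A_{i+1}$ be its cone. As $H$ is cohomological, $\zeta_i$ extends to $A_{i+1}$. This gives (1).

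The image of $\Hom^*(E,B_i)\to\Hom^*(E,A_i)$ is $K_i$. So its cokernel has dimension $h$ and its kernel has dimension $(a-1)\dim K_i$. Hence $\dim K_{i+1}=(a-1)\dim K_i$, and
\[
\delta_E(A_i)\le h\sum_{j=0}^{i-1}(a-1)^j\le ha^{i-1}.
\]
The bound on the level is clear.

We prove (3) by induction, the case $i=1$ being (1). It suffices to treat the middle term of a triangle $X'\to X\to X''\to$ with $X'\in\langle E\rangle_i$ and $X''\in\langle E\rangle_1$. Given $\xi\in H(X)$, lift its restriction to a map $X'\to A_i$. By (1) the composition $X''[-1]\to X'\to A_i\to A_{i+1}$ vanishes, so we get an extension $u:X\to A_{i+1}$. The difference $\xi-\zeta_{i+1}(u)$ comes from $H(X'')$, which lies in the image of $\zeta_{i+1}$ by (1).
\end{proof}

\begin{propositions}\label{lower}
If $H$ is not representable then $\ell_E(A_i)=i$ for all $i$. In that case $a\ge2$ and $g_E(d)>\log_a(d/h)$ for all $d\ge h$.
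\end{propositions}
\begin{proof}
Suppose that $A_{i+1}\in\langle E\rangle_i$. By Lemma \ref{resolution}(3) there is an endomorphism $\phi:A_{i+1}\to A_i\to A_{i+1}$ with $\zeta_{i+1}\phi=\zeta_{i+1}$. It kills $K_{i+1}$, by Lemma \ref{resolution}(1). Since $\End(A_{i+1})$ is finite dimensional and $\Dscr$ is Karoubian, we may write $A_{i+1}=P\oplus P'$ with $\phi$ invertible on $P$ and nilpotent on $P'$. Then $\zeta_{i+1}$ vanishes on $P'$, and $K_{i+1}$ meets $\Hom^*(E,P)$ in zero. So $\Hom(-,P)\to H$ is bijective on the shifts of $E$, and hence on all of $\Dscr$. This proves the first assertion.

We obtain $i\le g_E(ha^{i-1})\le ha^{i-1}$ for all $i$. Thus $a\ge2$, and the last assertion follows on taking $i=\lfloor\log_a(d/h)\rfloor+1$.
\end{proof}

\subsection{Saturatedness}
\begin{proof}[Proof of Theorem \ref{mainA}]
For $\Dscr$ this is Proposition \ref{lower}. Level and complexity do not change on passing to $\Dscr^\opp$.
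\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
If the lower bound fails then $\Dscr$ is saturated. Hence its inclusion into the ambient category has a right adjoint. This adjoint is exact and is the identity on $\Dscr$, so it takes a strong generator to a strong generator of $\Dscr$. Then every classical generator of $\Dscr$ is strong.
\end{proof}

\section{Encoding modules over one algebra in another}
In this section we construct an algebra $C$ whose derived category can store, among other things, any finite number of orthogonal copies of itself.

\subsection{Generalities}\label{generalities}
An algebra is \emph{directed} if it is given by a finite quiver without oriented cycles, with relations. For such an algebra $A$ let $\md A$ be the category of finite dimensional left modules and put $D(A)=D^b(\md A)$. We write $|X|$ for the total dimension of the cohomology of $X$.

A \emph{functor} $D(A)\to D(B)$ will always be the derived tensor product with a bounded complex of finite dimensional bimodules. Isomorphisms of functors are isomorphisms in the derived category of bimodules. Exact functors $\md A\to\md B$ are examples, and we can form external products $\Phi\boxtimes\Phi'$. A \emph{multiple} of $\Phi$ is a nonempty finite sum of shifts of $\Phi$. By d\'evissage to simple modules,
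\begin{equation}\label{size}
|\Phi X|\le c_\Phi|X|,\qquad |\RHom_A(P,X)|\le c_A|P|\,|X|.
\end{equation}

A \emph{ghost} is a map which is zero on cohomology. If $A$ has a projective bimodule resolution of length $g$ then $D(A)=\langle A\rangle_{g+1}$, and so any composition of $g+1$ ghosts vanishes. We say that $A$ is \emph{of type two} if it is directed, is defined over the prime field, and has a projective bimodule resolution of length at most two.

\subsection{Lifting functors}\label{lifting}
The Karoubian envelope of a triangulated category is triangulated \cite{BS}. For an object $T$ of the envelope, $T\oplus T[1]$ lies in the original category, since it is the cone of a projector with kernel $T$.

Let $A$ and $B$ be directed, and let $\Xscr$ be a set of finite dimensional $A$-$B$-bimodules. Form the Verdier quotient of $D(A^\opp)$ by the objects $P$ such that $P\Lotimes_AX=0$ for all $X\in\Xscr$. Let $R$ be the endomorphism algebra of $A$ in this quotient. There is a homomorphism $A\to R$, and each $X=A\Lotimes_AX$ in $\Xscr$ is an $R$-$B$-bimodule. Moreover:
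\begin{itemize}
\item[$(*)$] If $f,f'\in R$ are idempotents and $r\in f'Rf$ induces a bijection $fX\to f'X$ for all $X\in\Xscr$, then $r$ has an inverse in $fRf'$.
\end{itemize}
Indeed, let $T$ be the cone of $r$ in the Karoubian envelope. Then $T\oplus T[1]$ comes from $D(A^\opp)$ and is killed by all $X\in\Xscr$. So it is zero.

\begin{lemmas}\label{lift}
Let $B$ be of type two, $f\in R$ an idempotent and $\rho:B\to fRf$ a unital homomorphism. Then there is $M\in D(B\otimes A^\opp)$ such that
\[
M\Lotimes_AX\cong fX\oplus fX[1]\quad\text{in }D(B\otimes B^\opp)
\]
for all $X\in\Xscr$. Here $B$ acts on the left of $fX$ through $\rho$.
\end{lemmas}
\begin{proof}
Let $\mathcal T$ be the Karoubian envelope of the quotient of $D(B\otimes A^\opp)$ by the objects killed by all the functors $-\Lotimes_AX$. These functors extend to $\mathcal T$. The algebra $B^\opp\otimes R$ acts on the object $B\otimes A$ of $\mathcal T$. Through $\rho$, the algebra $B^\opp\otimes B$ acts on its summand $B\otimes fA$. So there is an additive functor from finitely generated projective $B$-bimodules to $\mathcal T$ which sends $B\otimes B$ to $B\otimes fA$.

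Apply it to a resolution $0\to P_2\to P_1\to P_0$ of $B$. We get a complex $T_2\to T_1\to T_0$ in $\mathcal T$. Extend the second map to the cone of the first, and let $T$ be the cone of this extension. The functor $-\Lotimes_AX$ takes our complex to $P_\bullet\otimes_BfX$, which is a resolution of $fX$. Hence it takes the first cone to the kernel of $P_0\otimes_BfX\to fX$, the extension to the inclusion of this kernel, and $T$ to $fX$. Now choose $M$ to represent $T\oplus T[1]$.
\end{proof}

\subsection{A universal algebra}\label{universal}
Let $\UU$ be the algebra with generators
\[
q,\quad h_i,x_i,y_i\ \ (i=1,2),\quad u_1,\dots,u_4,\quad v,\quad s_0,\dots,s_4
\]
and the following relations.
\begin{itemize}
\item[(U1)] $q$ is central, and $h_1,x_1,y_1$ commute with $h_2,x_2,y_2$.
\item[(U2)] $h_ix_i=qx_ih_i$ and $(h_i-1)(1-x_iy_i)=0$.
\item[(U3)] $h_1$ and $h_2$ commute with all $u_a$, $v$, $s_a$. Moreover $x_2$ commutes with the $u_a$, and $x_1$ commutes with $v$.
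\item[(U4)] $u_1u_2+u_3=u_4$, \ $s_0(v-1)=0$, \ and $s_a(u_a-v)=0$ for $1\le a\le4$.
\end{itemize}
Let $V\subset\UU$ be spanned by the words of length at most two, and put
\[
C=\begin{pmatrix}k&0&0\\ V&k&0\\ V^2&V&k\end{pmatrix}\subset M_3(\UU).
\]
This algebra is of type two, as one sees from its normalized bar resolution over $k^3$. A $\UU$-module $N$ gives a $C$-module $N^3$.

\begin{propositions}\label{encode}
For every $B$ of type two there are an exact functor $e:\md B\to\md C$ and a finite extension $k'/k$ with the following property. Let $\Xscr$ be a set of $C$-modules of the form $e(B)\otimes W$, with $W$ a vector space. Suppose that their module structures extend along a homomorphism $C\to R$ and that $(*)$ holds. Then there are an idempotent $f\in R$ and a unital homomorphism $\rho:B\to fRf$ such that
\[
f(e(B)\otimes W)=B\otimes k'\otimes W,
\]
with $\rho(b)$ acting by left multiplication on the first factor. The idempotent $f$ acts as a right $B$-linear projector on $e(B)$, tensored with $1_W$.
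\end{propositions}
\begin{proof}
The algebra $B$ has a finite presentation in which each relation equates two noncommutative polynomials with coefficients in $\mathbb N$. Introduce generators for $0$, for $1$ and for the intermediate results in the evaluation of these polynomials. We arrive at generators $b_0,\dots,b_{m-1}$ and relations
\begin{equation}\label{presentation}
b_{\pi_1(i)}b_{\pi_2(i)}+b_{\pi_3(i)}=b_{\pi_4(i)}\quad(0\le i<m),\qquad b_j=1\quad(j\in J).
\end{equation}
To have the same $m$ in both places we repeat relations or add generators equal to $1$.

Choose $k'$ and $0\ne\theta\in k'$ such that $1,\theta,\dots,\theta^{m-1}$ are distinct. For $Y\in\md B$ let $N$ be the sum of copies of $Y\otimes k'$ indexed by the pairs $0\le i,j<m$. Let $x_1$ raise and $y_1$ lower the index $i$ by one, with value zero if it leaves its range. Let $x_2,y_2$ do the same for $j$. On the copy $(i,j)$ put
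\[
q=\theta,\quad h_1=\theta^i,\quad h_2=\theta^j,\quad u_a=b_{\pi_a(i)},\quad v=b_j.
\]
On this copy put $s_0=1$ if $j\in J$, and for $a\ge1$ put $s_a=1$ if $j=\pi_a(i)$. In the remaining cases the $s_a$ act by zero. Then $N$ is a $\UU$-module, and we define $e(Y)=N^3$.

Now let $R$ be given. For $w\in V$ let $w',w''\in R$ be the images of $w$ placed in the positions $(2,1)$ and $(3,2)$ of $C$. By $(*)$ the elements $1'$ and $1''$ are invertible between the corresponding idempotents. Put $\phi(w)=(1')^{-1}w'$. From $1''w'=w''1'$ we get
\[
\phi(w_1)\phi(w_2)=(1''1')^{-1}w_1''w_2'.
\]
So $\phi$ respects the kernel of the multiplication $V\otimes V\to\UU$. The defining relations have degree at most three, and hence $\phi$ extends to a homomorphism from $\UU$ to the corner of $R$ at the first vertex. It induces the given action of $\UU$. We work in this corner and drop $\phi$ from the notation.

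Let $(h,x,y)$ be either of the triples $(h_i,x_i,y_i)$. By (U2) we have $(h-q^j)x^j(1-xy)=0$. Since $1-x^my^m=\sum_{j<m}x^j(1-xy)y^j$, this gives
\[
\prod_{j<m}(h-q^j)\cdot(1-x^my^m)=0.
\]
By $(*)$ the last factor is invertible, and so are the $q^i-q^j$ for $i<j<m$. Lagrange interpolation in $h_1,h_2$ now yields idempotents $f_{ij}$ projecting onto the joint eigenspaces $h_1=q^i$, $h_2=q^j$. Put $f=f_{00}$. The elements $g_{ij}=x_1^ix_2^jf$ lie in $f_{ij}Rf$ and are invertible by $(*)$.

The $u_a$, $v$, $s_a$ commute with $f_{ij}$. For an element $r$ with this property put $r^{ij}=g_{ij}^{-1}rg_{ij}\in fRf$. The map $r\mapsto r^{ij}$ is a homomorphism, and (U3) shows that $u_a^{ij}=u_a^{i0}$ and $v^{ij}=v^{0j}$. For $j=\pi_a(i)$ the element $s_a^{ij}$ is invertible by $(*)$, so (U4) gives $u_a^{i0}=v^{0j}$. In the same way $v^{0j}=f$ for $j\in J$. By the first relation in (U4) the elements $\rho(b_j)=v^{0j}$ satisfy \eqref{presentation}. Finally $f$ acts as the projector onto the copy $(0,0)$ at the first vertex, and $\rho(b_j)$ acts there as $b_j$.
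\end{proof}

\begin{corollarys}\label{stack}
For any finite set $S$ there are endofunctors $\Push_s$, $\Pop_s$ $(s\in S)$ of $D(C)$ such that $\Pop_s\circ\Push_{s'}$ is zero for $s\ne s'$ and is a multiple of the identity for $s=s'$.
\end{corollarys}
\begin{proof}
Let $B$ be the product of copies of $C$ indexed by $S$. Apply Proposition \ref{encode} and Lemma \ref{lift} with $A=C$ and $\Xscr=\{e(B)\}$. We obtain a functor $D(C)\to D(B)$ whose composition with $e$ is a multiple of the identity. Take the components of these two functors.
\end{proof}

\section{A test which small complexes cannot pass}
\subsection{Ranks of bilinear forms}
Let $W_n=(k^2)^{\otimes n}$, with its basis of binary words. An endomorphism $G$ of $k^2\otimes k^2$ gives an endomorphism $G^{\otimes n}$ of $W_n\otimes W_n=(k^2\otimes k^2)^{\otimes n}$.

\begin{lemmas}\label{rank}
Let $\lambda\ne0$ be a linear form on $W_n\otimes W_n$ and let $J\subset W_n$ be a subspace. Assume that $\lambda\circ G^{\otimes n}$ vanishes on $J\otimes W_n$ for all $G$ with entries in $\bar k$. Then $J$ has codimension at least $2^{n/4}$.
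\end{lemmas}
\begin{proof}
We may assume $k=\bar k$. Fix an invertible $2\times2$ matrix $Q$ with no zero entry. Write $\|\phi\|$ for the number of nonzero coordinates of $\phi$, and put $\hat\phi=Q^{\otimes m}\phi$ for $\phi\in W_m$. We claim that
\begin{equation}\label{uncertainty}
\|\phi\|\,\|\hat\phi\|\ge2^m\qquad\text{if }\phi\ne0.
\end{equation}
To see this, split $\phi$ according to the first letter into $\phi_0,\phi_1\in W_{m-1}$. If only one $\phi_i$ is nonzero then $\|\phi\|=\|\phi_i\|$ and $\|\hat\phi\|=2\|\hat\phi_i\|$. Otherwise choose $i$ with $\|\phi_i\|$ minimal. Then $\|\phi\|\ge2\|\phi_i\|$ and $\|\hat\phi\|\ge\|\hat\phi_i\|$. So \eqref{uncertainty} follows by induction.

Regard the forms on $W_n\otimes W_n$ as matrices indexed by pairs of words $(a,b)$. Let $\mathcal L$ be the span of all $\lambda\circ G^{\otimes n}$. It is stable under all $G^{\otimes n}$, and we have to show that it contains a matrix of rank at least $2^{n/4}$.

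By using diagonal $G$ and taking eigencomponents we find $0\ne\mu\in\mathcal L$ supported on the pairs which agree in exactly $m$ places, for some $m$. Exchanging the letters $0$ and $1$ in the second word replaces $m$ by $n-m$. So we may assume $m\ge n/2$.

Let $w\in\mathbb Z^n$ be the lexicographically largest value of $a-b$ on the support of $\mu$. It has $m$ zero coordinates. Hence the entries of $\mu$ with $a-b=w$ form a nonzero vector $\phi\in W_m$. List its support as $(a_i,b_i)$ with $b_1<b_2<\cdots$. For $j<i$ we have $a_i-b_j>w$, so the submatrix $(\mu(a_i,b_j))$ is triangular with nonzero diagonal. Thus $\mu$ has rank at least $\|\phi\|$.

Let $G$ fix $0\otimes1$ and $1\otimes0$, and act by the transpose of $Q$ on the span of $0\otimes0$ and $1\otimes1$. Then $\mu\circ G^{\otimes n}$ has the same $w$, with $\hat\phi$ in place of $\phi$. By \eqref{uncertainty} one of the two matrices has rank at least $2^{m/2}$.
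\end{proof}

\subsection{Two algebras and some functors}
For $a,b\in\{0,1\}$ let $\tau_{ab}$ be the following operator on $W_n$. It appends $b$ to a word, and then deletes the first letter if this is $a$, and gives zero otherwise. Thus $\tau_{ab}$ is the Kronecker delta on $W_0=k$, and
\begin{equation}\label{coproduct}
\tau_{ab}=\sum_c\tau_{ac}\otimes\tau_{cb}\quad\text{on }W_{n+n'}=W_n\otimes W_{n'}.
\end{equation}
Let $\Sigma$ be the set of the five symbols $1$, $\tau_{ab}$.

Take sixteen commuting variables $z_{aa'bb'}$, and let $\Sigma'$ consist of these and the symbol $1$. Let $O_j$ be the polynomial ring in these variables modulo their $32^j$-th powers. Let $\operatorname{top}:O_j\to k$ be the coefficient of the monomial of highest degree. On $W_n\otimes W_{n'}\otimes O_j$ we have the nilpotent operator
\[
\Xi=\sum\tau_{ab}\otimes\tau_{a'b'}\otimes z_{aa'bb'}.
\]
If $n'=n$ then
\begin{equation}\label{xi}
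\Xi^n=G(z)^{\otimes n},
\end{equation}
where $G(z)$ is the generic endomorphism $a\otimes a'\mapsto\sum z_{aa'bb'}\,b\otimes b'$ of $k^2\otimes k^2$.

We define algebras $B_1$ and $B_2$ by describing their modules.
\begin{itemize}
\item A $B_1$-module $Z=Y\oplus Y'$ consists of a $C$-module $Y$, a vector space $Y'$ and $k$-linear maps $\alpha^s:Y\to Y'$ for $s\in\Sigma$.
\item A $B_2$-module $M=Z\oplus L\oplus L'$ consists of a $B_1$-module $Z$, vector spaces $L,L'$, and $k$-linear maps $\epsilon:L\to Z$ and $\beta^{s,s',r}:L\to L'$ for $s,s'\in\Sigma$, $r\in\Sigma'$.
\end{itemize}
No relations are imposed on $\alpha,\epsilon,\beta$. So each of these algebras $B$ is the tensor algebra of a projective bimodule $P$ over $B^0$, where $B^0=C\times k$ or $C\times k^3$. The exact sequence
\[
0\to B\otimes_{B^0}P\otimes_{B^0}B\to B\otimes_{B^0}B\to B\to0
\]
shows that $B_1$ and $B_2$ are of type two.

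We shall use the following exact functors.
\begin{enumerate}
\item For a $C$-module $Y$, the $B_1$-module $Y\circ W_n$ has both components equal to $Y\otimes W_n$, with $\alpha^s=1\otimes s$.
\item For a $B_1$-module $Z$, the $B_1$-module $Z*W_n$ is $Z\otimes W_n$. The map $\alpha^1$ is replaced by $\alpha^1\otimes1$, and $\alpha^{\tau_{ab}}$ by $\sum_c\alpha^{\tau_{ac}}\otimes\tau_{cb}$.
\item For a $B_2$-module $M$ and $i=1,2$, the module $M*_iW_n$ has components $Z*W_n$, $L\otimes W_n$, $L'\otimes W_n$. The map $\epsilon$ is replaced by $\epsilon\otimes1$. The maps $\beta^{s,s',r}$ are changed by the rule in (2), applied to their $i$-th superscript.
\item $\Tick(M)$ has components $Z$, $L\otimes O_1$, $L'\otimes O_1$. Its maps are $\epsilon\otimes\operatorname{top}$, $\beta^{s,s',1}\otimes1$ and, for each variable $z$,
\[
\beta^{s,s',1}\otimes z+\beta^{s,s',z}\otimes\gamma_z.
\]
Here the carry operator $\gamma_z$ divides a monomial by $z^{31}$ if possible, and kills it otherwise.
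\item For a $B_1$-module $Z$, the $B_2$-module $Z(n,n',j)$ has components $Z*W_{n+n'}$ and $L=L'=Z\otimes W_n\otimes W_{n'}\otimes O_j$. Its maps are $\epsilon=1\otimes\operatorname{top}$ and $\beta^{s,s',r}=1\otimes s\otimes s'\otimes r$.
\end{enumerate}
The functor $\Tick$ commutes with $-*_2W_l$. By \eqref{coproduct}, and by writing exponents in base $32$, we find
\begin{equation}\label{rules}
\begin{gathered}
(Y\circ W_n)*W_l=Y\circ W_{n+l},\qquad (M*_iW_n)*_iW_l=M*_iW_{n+l},\\
Z(n,0,0)*_1W_l=Z(n+l,0,0),\qquad Z(n,0,0)*_2W_l=Z(n,l,0),\\
\Tick\,Z(n,n',j)=Z(n,n',j+1).
\end{gathered}
\end{equation}
Let $e$ be the functor given by Proposition \ref{encode} for $B=B_2$. Put
\[
\Init(Z)=Z(0,0,0),\qquad \Enc(M)=e(M)\circ W_1.
\]

\begin{lemmas}\label{decode}
For $i=1,2$ there is a functor $\Dec_i:D(B_1)\to D(B_2)$ such that, for every $n$, the functor $\Dec_i(e(-)\circ W_n)$ is a multiple of $-*_iW_n$.
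\end{lemmas}
\begin{proof}
Form $R$ as in \S\ref{lifting}, for $A=B_1$ and the bimodules $X_n=e(B_2)\circ W_n$. By $(*)$ the element $\alpha^1$ is invertible. The element $\bar s=(\alpha^1)^{-1}\alpha^s$ of $1_CR1_C$ acts on $e(B_2)\otimes W_n$ as $1\otimes s$. Proposition \ref{encode}, applied to $1_CR1_C$, gives $f$ and $\rho:B_2\to fRf$ with $fX_n=B_2\otimes k'\otimes W_n$.

Let $\gamma$ be one of the generators $\alpha^s,\epsilon,\beta^{s,s',r}$ of $B_2$, and let $p$ be the idempotent of its source. In $M*_iW_n$ it acts by a formula $\sum\gamma'\otimes s$ which does not depend on $M$ or $n$. Here $s\in\Sigma$, and the $\gamma'$ are generators with the same source and target as $\gamma$. Put
\[
\rho_i(\gamma)=\sum\rho(\gamma')\,\bar s\,\rho(p),
\]
and let $\rho_i=\rho$ on $C\times k^3$. As the generators are free, this defines a homomorphism $\rho_i:B_2\to fRf$. It makes $fX_n$ into the bimodule $k'\otimes(B_2*_iW_n)$. Now apply Lemma \ref{lift}.
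\end{proof}

\subsection{The test}
For a $B_2$-module $M$ put
\[
\beta=\beta^{1,1,1}-\sum\beta^{\tau_{ab},\,\tau_{a'b'},\,z_{aa'bb'}}.
\]
Let $\Test(M)$ be the following complex of $B_1$-modules, in degrees $-1$ and $0$:
\[
B_1\otimes L\longrightarrow Z\oplus(B_1\otimes L'),\qquad b\otimes l\mapsto(b\,\epsilon(l),\ b\otimes\beta(l)).
\]
Its terms are exact in $M$, so we obtain a functor $D(B_2)\to D(B_1)$. Put
\[
\Psi_{n,j}(M)=\Test(\Tick^j(M*_2W_n)).
\]

\begin{propositions}\label{test}
\begin{enumerate}
\item The functor $Z\mapsto\Psi_{n,j}(Z(n,0,0))$ is isomorphic to $-*W_{2n}$.
\item Assume $32^j>n$. Let $Z\in D(B_1)$ and let $u:Z(n,0,0)\to M$ be a map in $D(B_2)$ with $|M|<2^{n/4}$. Then $\Psi_{n,j}(u)$ is a ghost.
\end{enumerate}
\end{propositions}
\begin{proof}
Write $\Psi=\Psi_{n,j}$. On $Z(n,n,j)$ the map $\beta=1-\Xi$ is invertible. So the inclusion of $Z*W_{2n}$ into $\Test(Z(n,n,j))$ is a quasi-isomorphism. This proves (1).

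By (1), the cohomology of the source of $\Psi(u)$ is spanned by the images of the maps induced by morphisms $B_1[i]\to Z$. Hence in (2) we may assume that $Z$ is a module. Let $N$ be the image of $H^0(u)$. Then $u$ factors through the fibre $M'$ of $\tau_{\le0}M\to H^0(M)/N$. This fibre lies in degrees $\le0$ and has $H^0(M')=N$. Since $\Psi$ is right $t$-exact, $H^0\Psi(M')=H^0\Psi(N)$. So it suffices to prove that $H^0\Psi(N)=0$.

This module is a quotient of $H^0\Test(Z(n,n,j))=Z*W_{2n}$. Take a linear form on it and pull it back to the degree zero term of $\Test(Z(n,n,j))$. Let $\lambda$ be its restriction to $Z\otimes W_n\otimes W_n$, and let $\nu$ be its restriction to $1\otimes L'=Z\otimes W_n\otimes W_n\otimes O_j$. We must show that $\lambda=0$. From $\lambda\epsilon+\nu\beta=0$ we get
\[
\nu=-(\lambda\otimes\operatorname{top})\circ\sum_{i\ge0}\Xi^i.
\]
On the other hand $\nu$ vanishes on $J\otimes W_n\otimes O_j$, where $J$ is the kernel of the surjection from $Z\otimes W_n$ onto the last component of $N$.

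Since $n<32^j$, every monomial of degree $n$ divides the top monomial of $O_j$. Evaluate $\nu$ on the quotients and use \eqref{xi}. We find that every coefficient of $\lambda\circ(1_Z\otimes G(z)^{\otimes n})$ vanishes on $J\otimes W_n$. For $\xi\in Z$ the subspace $\{w\in W_n\mid\xi\otimes w\in J\}$ has codimension at most $\dim N<2^{n/4}$. By Lemma \ref{rank} we have $\lambda(\xi\otimes-)=0$. Thus $\lambda=0$.
\end{proof}

\section{A functor with logarithmic nilpotence}
\subsection{Statement of the result}
For an endofunctor $F$ and a map $t:FX\to X$ put
\[
t^N=t\circ F(t)\circ\dots\circ F^{N-1}(t):F^NX\to X.
\]

\begin{theorems}\label{nil}
There are a directed algebra $\Lambda$, an endofunctor $F$ of $D(\Lambda)$ and a constant $c$ such that:
\begin{enumerate}
\item $F^N\ne0$ for all $N$;
\item for all $X\ne0$ and $t:FX\to X$ we have $t^N=0$ as soon as $N\ge c(1+\log|X|)$.
\end{enumerate}
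\end{theorems}

\subsection{The program}
We use two stacks, numbered $0$ and $1$. The stack symbols are one \emph{token} and thirty \emph{addresses} $(i,r)$, with $i\in\{1,2\}$ and $1\le r\le15$. For $\sigma\in\{0,1\}$ and $\sigma'=1-\sigma$, the procedure $\mathsf P_\sigma$ is as follows.
\begin{itemize}
\item[(P1)] $\Init$.
\item[(P2)] While there is a token on top of stack $\sigma$: pop it, execute block $1$, and push a token on stack $\sigma'$.
\item[(P3)] While there is a token on top of stack $\sigma'$: pop it, execute block $2$, $\Tick$, and push a token on stack $\sigma$.
\item[(P4)] $\Test$.
\item[(P5)] Return: pop an address $(i,r)$ from stack $\sigma'$, and continue in $\mathsf P_{\sigma'}$ after the $r$-th call of block $i$.
\end{itemize}
\emph{Block $i$} of $\mathsf P_\sigma$ consists of $\Enc$, fifteen consecutive calls of $\mathsf P_{\sigma'}$, and $\Dec_i$. The $r$-th \emph{call} pushes $(i,r)$ on stack $\sigma$ and then runs $\mathsf P_{\sigma'}$ up to and including its return. To inspect the top of a stack we pop it, and if it is an address we push it back and leave the loop.

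We regard the program as a finite directed graph. Its vertices are the positions in the program. Each edge pushes a specified symbol, pops a specified symbol, or carries one of the labels $\Init$, $\Tick$, $\Test$, $\Enc$, $\Dec_i$. These labels have no effect on the stacks. In a path, pushes and pops on each stack are matched like brackets, and some may remain unmatched. The path is a \emph{run} if matched edges always carry the same symbol. A run is an execution of the program from an arbitrary position. As initial stacks we take the symbols of the unmatched pops, followed by infinitely many addresses.

A call of $\mathsf P_\sigma$ has \emph{depth $j$} if it starts with exactly $j$ tokens above the uppermost address of stack $\sigma$. A block has depth $j$ if its calls do. By induction on $j$, a call of depth $j$ executes blocks of depths
\[
0,1,\dots,j-1\ \text{ in (P2)},\qquad j-1,\dots,1,0\ \text{ in (P3)},
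\]
and restores both stacks. Throughout the call the heights of the stacks stay within $O(j+1)$ of their initial values. Its length $T_j$ satisfies $T_{j+1}=31T_j+\text{const}$, so that $T_j=O(31^j)$.

\begin{lemmas}\label{window}
There is a constant $c_0$ such that, for all $j$, every run of length at least $c_031^j$ contains a complete block of depth $j$.
\end{lemmas}
\begin{proof}
A call of depth $>j$ completes a block of depth $j$ in its first $T_{j+1}$ steps. So it suffices to bound by $O(31^j)$ the length of a run in which no call of depth $>j$ and no block of depth $\ge j$ begins.

Cut such a run after those returns which do not end a call begun in the run. Each piece consists of at most fifteen calls, finishing a block, followed by blocks whose depths first increase and then decrease. These are separated by a bounded number of steps. The calls have depth $\le j$, and the blocks have depth $<j$, with each depth occurring at most twice. So each piece has length $O(31^j)$.

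Consider a cut at which $\mathsf P_\sigma$ has just returned, leaving $l$ tokens on top of stack $\sigma$ and $l'$ tokens on top of stack $\sigma'$. This configuration also occurs inside a block of depth $l$ in a call of $\mathsf P_{\sigma'}$ of depth $l+l'+1$. Hence every piece after the first is part of a call, and the depths of these calls strictly increase. The pieces for which this depth is $\le j$ have total length at most $T_0+\dots+T_j=O(31^j)$.

After a piece of depth $l>j$, the next piece starts inside a block of depth $l$. Within a bounded number of steps it would begin another call of depth $l$ or a block of depth $\ge l-1\ge j$. So the run ends before that.
\end{proof}

\subsection{The functor}
To a vertex $v$ we attach the algebra $B_v=B_2$ if $v$ lies between $\Init$ and $\Test$ and outside the interior of the blocks. Otherwise we put $B_v=B_1$. To an edge $a:v\to v'$ we attach an endofunctor $S_a$ of $D(C\otimes C)$ and a functor $I_a:D(B_v)\to D(B_{v'})$. If $a$ is an operation on stack $\sigma$ then $S_a$ is the corresponding functor from Corollary \ref{stack}, acting on the tensor factor $\sigma$, and $I_a$ is the identity. For the other edges $S_a$ is the identity and $I_a$ is the functor named by the label. Put
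\[
\Lambda=\prod_vC\otimes C\otimes B_v,\qquad F_a=S_a\boxtimes I_a,\qquad F=\bigoplus_aF_a.
\]
Then $F^N$ is the sum of the compositions $F_w=S_w\boxtimes I_w$ over the paths $w$ of length $N$.

By Corollary \ref{stack} we have $S_w=0$ unless $w$ is a run. For a run, $S_w$ is a multiple of the composition of its unmatched pops and pushes. It is nonzero, because composing it with suitable pushes on one side and pops on the other gives a multiple of the identity.

Put $n_j=(31^j-1)/30$. Then $n_j<32^j$ and $n_j=\sum_{l<j}(1+30n_l)$.

\begin{lemmas}\label{call}
Let $w$ be a call of depth $j$, and cut it into $w'$ and $w''$ at the end of (P2). Then $I_{w'}$ is a multiple of $Z\mapsto Z(n_j,0,0)$, $I_{w''}$ is a multiple of $\Psi_{n_j,j}$, and $I_w$ is a multiple of $-*W_{2n_j}$.
\end{lemmas}
\begin{proof}
We use induction on $j$. In block $i$ of depth $l<j$, the functor $\Enc$ and the fifteen calls compose to a multiple of $e(-)\circ W_{1+30n_l}$. By Lemma \ref{decode} the whole block gives a multiple of $-*_iW_{1+30n_l}$. The first two assertions now follow from \eqref{rules}, and the third from Proposition \ref{test}(1).
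\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}]
By Lemma \ref{call} we have $F_w\ne0$ for every call $w$. This proves (1).

For (2) write $X=\bigoplus X_v$. The map $t$ has components $t_a:F_aX_v\to X_{v'}$, and $t^N$ has components $t_w$ indexed by paths. If $t_w=0$ then the same holds for every path containing $w$. We shall find a constant $c_1$ such that $t_w=0$ whenever $w$ consists of the fifteen calls in a block of depth $j$, and
\begin{equation}\label{large}
c_1^{\,j+1}|X|<2^{n_j/4}.
\end{equation}
The least $j$ satisfying \eqref{large} has $31^j=O(1+\log|X|)$. So (2) will follow from Lemma \ref{window}.

\begin{step}
A \emph{chain} along a path $a_1,\dots,a_T$ with vertices $v_0,\dots,v_T$ consists of objects $Y_p\in D(B_{v_p})$ and maps $I_{a_p}Y_{p-1}\to Y_p$. It has a composite $I_{a_T}\cdots I_{a_1}Y_0\to Y_T$. We claim that the composite vanishes if the path consists of three consecutive calls of depth $j$ and $|Y_p|<2^{n_j/4}$ for all $p$.

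For a single call the composite factors through $I_{w''}(u)$, for a map $u:I_{w'}Y_0\to Y_p$. By Lemma \ref{call} and Proposition \ref{test}(2) it is a ghost. The functor attached to a call preserves ghosts, being a multiple of an exact functor on modules. So for three calls the composite is a composition of three ghosts in $D(B_1)$. It vanishes since $B_1$ is of type two.
\end{step}

\begin{step}
Divide the fifteen calls of $w$ into five triples $w_1,\dots,w_5$. Let $F_{(i)}$, $S_{(i)}$, $I_{(i)}$ and $t_{(i)}$ refer to the path formed by the first $i$ triples. Let $\Gscr$ be the class of objects $(C\otimes C)\boxtimes Z$ with $Z\in D(B_1)$. We claim that, for suitable $c_1$,
\begin{equation}\label{kills}
t_{w_i}\circ F_{w_i}(u)=0
\end{equation}
for every $G\in\Gscr$ and every map $u:F_{(i-1)}G\to X_{v_0}$. Here $w_i$ has edges $a_1,\dots,a_T$ and vertices $v_0,\dots,v_T$.

Decompose $S_{(i-1)}(C\otimes C)$ into indecomposable summands $P_0$. Inductively decompose each $S_{a_p}P_{p-1}$ into indecomposable summands $P_p$. The source of \eqref{kills} is the sum of the objects $P_T\boxtimes I_{(i)}Z$ over all the resulting sequences $P_0,\dots,P_T$. Fix one sequence.

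Every initial segment of $w$ has $O(j+1)$ unmatched pushes and pops. By the Krull--Schmidt theorem $P_p$ is, up to shift, a summand of the object obtained from $C\otimes C$ by applying only the unmatched operations. Put
\[
Y_p=\RHom_{C\otimes C}(P_p,X_{v_p})\in D(B_{v_p}).
\]
By \eqref{size} we have $|Y_p|\le c_1^{\,j+1}|X|$, for a constant $c_1$ independent of $j$ and $X$. The maps
\[
P_p\boxtimes I_{a_p}Y_{p-1}\to F_{a_p}(P_{p-1}\boxtimes Y_{p-1})\to F_{a_p}X_{v_{p-1}}\xrightarrow{t_{a_p}}X_{v_p}
\]
make the $Y_p$ into a chain, by adjunction. Its composite is zero by Step 1 and \eqref{large}. The restriction of \eqref{kills} to $P_T\boxtimes I_{(i)}Z$ is adjoint to a map $I_{(i)}Z\to Y_T$ which factors through this composite. This proves the claim.
\end{step}

\begin{step}
Let $v$ be the first vertex of $w$. We show by induction that $t_{(i)}\circ F_{(i)}(u)=0$ for every map $u:G\to X_v$ with $G\in\Gscr\star\dots\star\Gscr$ ($i$ factors). For $i=1$ this is \eqref{kills}. In general take a triangle $G'\to G\to G''\to$ with $G''\in\Gscr$ and $G'$ in the product of $i-1$ factors. By induction $t_{(i-1)}\circ F_{(i-1)}(u)$ factors through $F_{(i-1)}G''$, and then \eqref{kills} applies.

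The algebra $C\otimes C$ has a projective bimodule resolution of length at most four. Tensoring it with $X_v$ shows that $X_v$ is a summand of an object in the product of five factors $\Gscr$. Hence $t_w=t_{(5)}=0$.\qedhere
\end{step}
\end{proof}

\section{Non-saturation with logarithmic generation time}
\subsection{Modules over tensor algebras}
Let $\Lambda$ be a directed algebra with a projective bimodule resolution of length $g$. Let $\Phi$ be an endofunctor of $D(\Lambda)$, represented by a bounded complex $M$ of finitely generated projective bimodules. Consider the DG-algebra
\[
T=\bigoplus_{n\ge0}M^{\otimes_\Lambda n},
\]
with its ideals $T_{\ge n}$. A DG-module over $T$ is a complex $X$ of $\Lambda$-modules with a map $t:M\otimes_\Lambda X\to X$. It fits into the standard triangle
\begin{equation}\label{standard}
T\otimes_\Lambda M\otimes_\Lambda X\to T\otimes_\Lambda X\to X\to.
\end{equation}
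Let $E=T/T_{\ge1}=\Lambda$, and let $\Dscr_\Phi$ be the thick envelope of $E$ in the derived category of $T$. This category is Karoubian, and it is $\Ext$-finite by \eqref{standard}. For $X\in\Dscr_\Phi$ we have
\begin{equation}\label{cells}
|X|\le\delta_E(X)\dim\Lambda.
\end{equation}

\begin{lemmas}\label{level}
If $X\in\Dscr_\Phi$ and $t^N=0$ in $D(\Lambda)$ for some $N\ge1$, then $\ell_E(X)\le2N(g+1)$.
\end{lemmas}
\begin{proof}
Let $\theta_n:T_{\ge n}\Lotimes_TX\to X$ be the multiplication map. Over $\Lambda$ it is $t^n$. Its cone is an extension of the $n$ objects $(T_{\ge i}/T_{\ge i+1})\Lotimes_TX$, $0\le i<n$. These come from $D(\Lambda)$, so the cone lies in $\langle E\rangle_{n(g+1)}$.

The map $\theta_{2N}$ is a composition of two maps which over $\Lambda$ become $\Phi^N(t^N)=0$ and $t^N=0$. By \eqref{standard} the first one factors through a module induced from $\Lambda$. The second one kills all maps from such modules. So $\theta_{2N}=0$, and $X$ is a summand of its cone.
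\end{proof}

\begin{lemmas}\label{nonsat}
Assume that $\Phi$ is not nilpotent, and that $t$ is nilpotent for every object of $\Dscr_\Phi$. Then $\Dscr_\Phi$ is not saturated.
\end{lemmas}
\begin{proof}
The functor $X\mapsto H^0(X)^*$ has finite type. Suppose that it is represented by $Y$, and choose $N$ with $t_Y^N=0$. Let $X=T/T_{\ge N+1}\in\Dscr_\Phi$. Every linear form on $H^i(X)$ is pulled back along a map $X[i]\to Y$, and therefore vanishes on the image of $t_X^N$. But on cohomology this image is $H^*(M^{\otimes_\Lambda N})$, which is nonzero.
\end{proof}

\subsection{The counter example}
\begin{proof}[Proof of Theorem \ref{mainB}]
Let $\Lambda$, $F$, $c$ be as in Theorem \ref{nil}. We take $\Dscr=\Dscr_\Phi$ with $\Phi=F^m$, for large $m$.

Given $X\ne0$ and $t:\Phi X\to X$, put $X'=\bigoplus_{i=0}^{m-1}F^iX$. Define $t':FX'\to X'$ to be the identity on $F^iX$ for $0<i<m$, and to be $t$ on $F^mX$. Then $t^N$ is a component of $(t')^{mN}$. By \eqref{size} we have $\log|X'|\le\log|X|+O(m)$. So Theorem \ref{nil} gives a constant $c'$ such that
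\[
t^N=0\qquad\text{for }N\ge\frac cm\log|X|+c'.
\]
By Lemma \ref{nonsat} the category $\Dscr$ is not saturated. By Lemma \ref{level} and \eqref{cells},
\[
g_E(d)\le\frac{2c(g+1)}m\log d+O(1).
\]
Neither $c$ nor $g$ depends on $m$, so the coefficient is less than $\varepsilon$ for large $m$.

It remains to embed $\Dscr$. Let $T'$ be the triangular DG-algebra whose modules are pairs $X_0,X_1$ of complexes of $\Lambda$-modules with maps $X_0\to X_1$ and $M\otimes_\Lambda X_0\to X_1$. It is finite dimensional, and its projective modules at the vertices form a full exceptional collection in its category of perfect modules. The functor $(X,t)\mapsto(X,X,1,t)$ takes $\Dscr$ to perfect $T'$-modules. It is fully faithful: by \eqref{standard} and its analogue for $T'$, the complex of maps from $X$ to $Y$ is on both sides the fibre of
\[
\RHom_\Lambda(X,Y)\to\RHom_\Lambda(M\otimes_\Lambda X,Y),\qquad u\mapsto u\,t_X-t_Y(1\otimes u).
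\]
Finally, Orlov \cite[\S5]{Or} has shown that an $\Ext$-finite DG-enhanced triangulated category with a full exceptional collection embeds fully faithfully into the bounded derived category of coherent sheaves on a smooth projective scheme. The image of $\Dscr$ is thick because $\Dscr$ is Karoubian.
\end{proof}

\end{document}
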